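\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Sharp bounds for the Paris--Harrington numbers for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1981 Erd\H{o}s and Mills studied the least number $N=R_c(k)$ such that every coloring in $c$ colors of the pairs from $\{k,\dots,N\}$ has a monochromatic set $X$ with $|X|\ge\min X$. Already for two colors the known bounds, which are doubly exponential, differ in the top exponent.

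We determine the growth of $R_c(k)$ for every number of colors. We show that $\log R_2(k)=\Theta(9^{k/3})$ and that $R_3(k)$ is a tower of twos of height $6k+O(1)$. For all $c\ge4$ and $k\ge3$ we place $R_c(k)$ between two explicit consecutive values of Ackermann's function. We also find the exact exponents of the two-color off-diagonal numbers.
\end{abstract}

\section{Introduction}

In \cite{PH} Paris and Harrington found a strengthening of the finite Ramsey Theorem which is true but unprovable in Peano Arithmetic. Call a non-empty finite set $X$ of positive integers \emph{large} if $|X|\ge\min X$. For graphs their principle says that, given $c$ and $k\ge3$, there is an $N$ such that every coloring in $c$ colors of the pairs from $\{k,\dots,N\}$ has a large monochromatic set. The least such $N$ is the Paris--Harrington number $R_c(k)$.

The problem of finding the growth of these numbers goes back to Erd\H{o}s and Mills \cite{EM}. They computed $R_2(3)=13$ and proved that, for some $\delta>0$ and all sufficiently large $k$,
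\[
 \bigl(\delta\sqrt k/\log k\bigr)^{2^{k/2}}<R_2(k)<2^{k^{2k}}.
\]
They also considered the off-diagonal number $R(k;m)$, for which one asks for a red set of size $m$ or a large blue set. Mills \cite{Mills} later improved the upper bounds. Together the two papers give $\log\log R_2(k)=\Theta(k)$, and $k^{2^{\alpha m}}<R(k;m)<k^{2^{\beta m}}$ for $m\ge3$ and large $k$, with constants $0<\alpha<\beta$. These estimates were used in proof complexity by Carlucci, Galesi and Lauria \cite{CGL}.

For more colors Erd\H{o}s and Mills gave upper and lower bounds which show that $R_c(k)$ is Ackermannian in $c$ and $k$ (see also the discussion in \cite{KojmanShelah}). Ketonen and Solovay \cite{KS} treated arbitrary finite sets in place of intervals by means of ordinal largeness. A recent result in this line, due to Le Hou\'erou and Patey \cite{LP}, implies that every $c$-coloring of the pairs from an $\omega^{c+3}$-large set with minimum at least $18$ has a large monochromatic set. On intervals this is an upper bound which grows like $2\uparrow^{c+2}k$, in Knuth's notation. To our knowledge, bounds of the precision given below were not known for any $c\ge2$.

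In this paper we give matching bounds for every number of colors. Sections \ref{sec:ramsey} and \ref{sec:PH} contain the background and the construction behind our lower bounds. In Section \ref{sec:off} we express $R(k;m)$, up to a factor $m^2$ at each step, by a recursion on classical Ramsey numbers. As a corollary, for fixed $m$,
\[
 R(k;m)=k^{g(m-1)+o(1)},
\]
where $g(n)$ is the greatest product of positive integers whose sum is $n$.

In the diagonal case all colors have to be followed at once. For this purpose in Section \ref{sec:weights} we attach to each initial segment of a coloring a single integer, its weight. The weight never decreases, and it is at most $c(k-2)$ as long as there is no large monochromatic set. Our upper bounds come from estimating how long one may have to wait for it to increase. In Section \ref{sec:two} we prove in this way that there are positive constants $\gamma_0,\gamma_1,\gamma_2$ with
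\[
 \log R_2(k)=(\gamma_{k\bmod 3}+o(1))\,9^{k/3}.
\]
Here the lower bound depends on the theorem of Mattheus and Verstraete \cite{MV} on $r(4,t)$.

In Section \ref{sec:many} we turn to more colors. We show that $R_3(k)$ is a tower of twos of height $6k+O(1)$, and that for all $c\ge4$ and all $k\ge3$
\[
 2\uparrow^{c-1}\bigl(c(k-2)+2\bigr)<R_c(k)<2\uparrow^{c-1}\bigl(c(k-2)+3\bigr).
\]
Finally, Section \ref{sec:mixed} deals with off-diagonal numbers in which large sets are sought in at least two colors.

Two of our basic tools come from \cite{EM,Mills}. One is to build colorings by joining consecutive blocks in a single color. The other is to bound the blue neighborhoods of the vertices of a red clique by classical Ramsey numbers.

\section{Ramsey numbers and Ackermann's function}\label{sec:ramsey}

Here we fix the notation and list the results we need. Logarithms are in base $2$, $\N$ contains $0$, and $[a,b]$ is an interval of integers. We write $f^{(n)}$ for the $n$-th iterate of $f$. A \emph{$c$-coloring} of a set $V$ is a map $\chi$ from the two-element subsets of $V$ to $\{1,\dots,c\}$. An \emph{$i$-clique} is a non-empty subset of $V$ all of whose pairs have color $i$, and a \emph{clique} is an $i$-clique for some $i$. Thus a singleton is an $i$-clique for every $i$.

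The Ramsey number $r(m_1,\dots,m_p)$ is the least $n$ such that every $p$-coloring of an $n$-element set has, for some $i$, an $i$-clique of size $m_i$. Clearly $r(2,t)=t$.

\begin{theorem}[Erd\H{o}s/Szekeres \cite{ES}]\label{thm:ES}
For $s\ge1$ and $u\ge0$ we have $r(s+1,u+1)\le\binom{u+s}{s}$. In particular $r(s+1,t)\le t^s$ for $t\ge1$.
\end{theorem}

\begin{theorem}[Ajtai/Koml\'os/Szemer\'edi \cite{AKS}]\label{thm:AKS}
For fixed $s\ge1$, $r(s+1,t)=O(t^s/(\log t)^{s-1})$.
\end{theorem}

\begin{theorem}[Kim \cite{Kim}]\label{thm:Kim}
$r(3,t)=\Omega(t^2/\log t)$.
\end{theorem}

\begin{theorem}[Mattheus/Verstraete \cite{MV}]\label{thm:MV}
$r(4,t)=\Omega(t^3/(\log t)^4)$.
\end{theorem}

We use Ackermann's function in the form $A_d(n)=2\uparrow^d n$, that is
\[
 A_1(n)=2^n,\qquad A_{d+1}(0)=1,\qquad A_{d+1}(n+1)=A_d(A_{d+1}(n)).
\]
So $A_2(n)$ is a tower of $n$ twos. Each $A_d$ is strictly increasing, $A_d(n)\ge2^n$, and $A_d(2)=4$. Hence $A_{d+1}(3)=A_d(4)$, and in particular $A_3(3)=A_2(4)=65536$.

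\section{Paris and Harrington's numbers}\label{sec:PH}

We first define the numbers under study. Then we translate the diagonal problem to the interval $[1,N]$, where each color can be given a parameter of its own.

\subsection{Bad colorings}

\begin{definition}
Let $k\ge3$, $c\ge1$, $p\ge0$ and $m_1,\dots,m_p\ge1$.
\begin{itemize}
\item A $(c+p)$-coloring of $[k,N]$ is \emph{bad} if it has no large $i$-clique for $i\le c$, and no $(c+l)$-clique of size $m_l$ for $1\le l\le p$.
\item $R_c(k;m_1,\dots,m_p)$ is the least $N\ge k$ such that $[k,N]$ has no bad coloring.
\item For $p=0$ we write $R_c(k)$. We write $R(k;m)$ for $R_1(k;m)$, and in this case we call the first color blue and the second red.
\end{itemize}
\end{definition}

Note that our subscript counts only the colors in which a large clique is sought. All these numbers exist by the infinite Ramsey Theorem and compactness. Since badness passes to initial segments, $[k,N]$ has a bad coloring if and only if $N<R_c(k;m_1,\dots,m_p)$.

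\subsection{Excess and blocks}

\begin{definition}
Let $\va=(a_1,\dots,a_c)\in\N^c$.
\begin{itemize}
\item The \emph{excess} of a non-empty finite set $X$ is $\ex(X)=|X|-\min X$.
\item A $c$-coloring of $[1,N]$ is \emph{$\va$-bounded} if, for each $i$, every $i$-clique has excess at most $a_i$.
\item $L(\va)$ is the greatest $N$ such that $[1,N]$ has an $\va$-bounded coloring. We write $L_c(a)$ for $L(a,\dots,a)$, with $c$ entries.
\end{itemize}
\end{definition}

The translation $x\mapsto x-k+1$ takes the large subsets of $[k,N]$ exactly to the subsets of $[1,N-k+1]$ of excess at least $k-1$. Therefore
\begin{equation}\label{eq:shift}
 R_c(k)=k+L_c(k-2).
\end{equation}
The function $L$ is non-decreasing in each argument, so it is finite by \eqref{eq:shift}. Moreover $L(0,\dots,0)=1$ and $L_{c+1}(a)\ge L_c(a)\ge L_1(a)=a+1$. Let $\ve_i$ denote the $i$-th unit vector.

\begin{lemma}\label{lem:block}
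Let $c\ge2$, $\va\in\N^c$, $1\le i\le c$ and $M=L(\va)$.
\begin{enumerate}
\item $L(\va+\ve_i)\ge M+L_{c-1}(M)$.
\item If $c=2$, then $L(\va+3\ve_i)\ge r(4,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $\va$-bounded coloring of $[1,M]$. Suppose that a block $[M+1,M+B]$ is colored so that its $i$-cliques have at most $s$ elements and its cliques in the other colors have excess at most $0$. Give color $i$ to all pairs between $[1,M]$ and the block. A clique in a color $j\ne i$ lies within one of the two parts, so it has excess at most $a_j$. An $i$-clique either lies in the block, or arises from an $i$-clique of $[1,M]$ by adding at most $s$ greater elements. In both cases its excess is at most $a_i+s$. Hence $L(\va+s\ve_i)\ge M+B$.

For (1) let $s=1$ and $B=L_{c-1}(M)$. Take an $(M,\dots,M)$-bounded coloring of $[1,B]$ in the $c-1$ colors other than $i$, and translate it by $M$. This lowers every excess by $M$.

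For (2) let $s=3$ and $B=r(4,M)-1$. Color the block with no $i$-clique of size $4$ and no clique of size $M$ in the other color.
\end{proof}

\section{Off-diagonal numbers and classical Ramsey numbers}\label{sec:off}

In this section we show that for $R(k;m)$ joining blocks is essentially the best one can do. In the upper bound we classify each vertex by the first member of a list of red cliques which it fails to extend. If the failure comes early we get a strong bound on blue cliques, and if it comes late we get a strong bound on red cliques.

\begin{theorem}\label{thm:offrec}
Let $k\ge3$ and put $N_j=R(k;j)$, so that $N_1=k$. For every $m\ge2$,
\[
 \max_{1\le s<m}r(s+1,N_{m-s})\ \le\ N_m\ \le\ m^2\max_{1\le s<m}r(s+1,N_{m-s}).
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Fix $s$ and let $M=N_{m-s}$. Color the (possibly empty) interval $[k,M-1]$ with no red clique of size $m-s$ and no large blue clique. Color the next $r(s+1,M)-1$ integers with no red clique of size $s+1$ and no blue clique of size $M$. Join the two parts in red. Every red clique has at most $m-1$ elements, and no blue clique is large. Thus $N_m\ge M+r(s+1,M)-1$.

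\emph{Upper bound.} Let $\mu$ be the maximum in the statement. Note that $N_{m-1}=r(2,N_{m-1})\le\mu$. Put $N=N_m-1$ and take a coloring of $[k,N]$ with no red clique of size $m$ and no large blue clique. We may assume $N\ge N_{m-1}$, since otherwise $N_m\le\mu$. For $1\le j<m$ choose a red clique $K_j\subseteq[k,N_j]$ of size $j$, and put $K_0=\emptyset$. These cliques need not be nested.

Let $N_{m-1}<y\le N$. Then $y$ is not joined in red to all of $K_{m-1}$. Let $j\ge1$ be least such that $y$ is not joined in red to all of $K_j$. For some $x\in K_j$, the vertex $y$ belongs to
\[
 Y_{j,x}=\{z\in[N_{m-1}+1,N]: z\text{ is joined in red to all of }K_{j-1}\text{ and in blue to }x\}.
\]
A red clique in $Y_{j,x}$ can be added to $K_{j-1}$, so it has at most $m-j$ elements. A blue clique in $Y_{j,x}$ can be added to $x$, so it has fewer than $x\le N_j$ elements. Hence $|Y_{j,x}|<r(m-j+1,N_j)\le\mu$. There are $\binom m2$ pairs $(j,x)$, and therefore
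\[
 N_m=N+1\le \mu+\binom m2(\mu-1)+1\le m^2\mu.\qedhere
\]
\end{proof}

Define $g(0)=1$ and $g(n)=\max_{1\le s\le n}s\,g(n-s)$. This is the greatest product of positive integers with sum $n$. A factor $s\ge4$ may be replaced by $2$ and $s-2$, so the maximum is attained with some $s\le3$. As is well known, for $n\ge2$ the value $g(n)$ is $3^{n/3}$, $4\cdot3^{(n-4)/3}$ or $2\cdot3^{(n-2)/3}$, according as $n$ is $0$, $1$ or $2$ modulo $3$.

\begin{corollary}\label{cor:off}
Fix $m\ge1$ and let $g=g(m-1)$. As $k\to\infty$,
\[
 \frac{k^g}{(\log k)^{O(1)}}\le R(k;m)\le O\Bigl(\frac{k^g}{(\log k)^{g-1}}\Bigr).
\]
\end{corollary}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $1\le s<m$ and $g'=g(m-1-s)$. By the induction hypothesis $\log N_{m-s}=\Theta(\log k)$. So Theorem \ref{thm:AKS} gives
\[
 r(s+1,N_{m-s})=O\Bigl(\frac{k^{sg'}}{(\log k)^{s(g'-1)+s-1}}\Bigr)=O\Bigl(\frac{k^{sg'}}{(\log k)^{sg'-1}}\Bigr).
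\]
Since $sg'\le g$, the upper bound follows from Theorem \ref{thm:offrec}. For the lower bound choose $s\le3$ with $sg'=g$. By Theorems \ref{thm:Kim} and \ref{thm:MV}, or trivially if $s=1$, we have $N_m\ge r(s+1,N_{m-s})\ge N_{m-s}^s/(\log k)^{O(1)}$, and the induction hypothesis applies.
\end{proof}

\begin{remark}
Taking $s=2$ twice gives $R(k;5)=\Theta(k^4/(\log k)^3)$. Moreover, recent preprints of Lin and Zhang \cite{LZ} and of Chen \cite{Chen} show that $r(4,t)=t^3/(\log t)^{2+o(1)}$. With this in place of Theorem \ref{thm:MV} the same induction gives $R(k;m)=k^g/(\log k)^{g-1+o(1)}$ for every fixed $m$. Nothing else in this paper depends on these preprints.
\end{remark}

\section{Long cliques and weights}\label{sec:weights}

We now look for a quantity which can replace the size of the largest red clique in the diagonal case. A first candidate is the sum, over all colors, of the greatest excess of a clique. However a clique of small excess can have very many elements, and the proof of Theorem \ref{thm:offrec} uses one class for each of them. We avoid this loss by counting only cliques whose size is controlled by their excess.

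\begin{definition}
Let $\chi$ be a $c$-coloring of $[1,N]$ and let $1\le t\le N$.
\begin{itemize}
\item A clique $X$ is \emph{long} if $|X|\ge2\min X-1$.
\item $w_i(t)$ is the greatest excess of a long $i$-clique contained in $[1,t]$. A long $i$-clique $K\subseteq[1,t]$ with $\ex(K)=w_i(t)$ is an \emph{$i$-witness at $t$}. A vertex $y>t$ \emph{extends} this witness if $\chi(x,y)=i$ for all $x\in K$.
\item $w(t)=w_1(t)+\dots+w_c(t)$. The \emph{weight} of $\chi$ is $w(N)$.
\item $W_c(n)$ is the supremum of all $N$ such that $[1,N]$ has a $c$-coloring of weight at most $n$.
\end{itemize}
\end{definition}

The set $\{1\}$ is a long $i$-clique for each $i$. So each $w_i$ is well defined and non-decreasing, and $w(1)=0$. Since $\{1,2\}$ is long, $W_c(0)=1$. A constant coloring shows that $W_c(n)\ge n+1$. An $\va$-bounded coloring has weight at most $a_1+\dots+a_c$, hence
\begin{equation}\label{eq:LW}
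 L_c(a)\le W_c(ca).
\end{equation}
The finiteness of $W_c(n)$ for $c\ge2$ will follow inductively from Propositions \ref{prop:tworec} and \ref{prop:manyrec}.

\begin{lemma}\label{lem:weight}
Let $\chi$ be a $c$-coloring of $[1,N]$ of weight $n$. For $0\le j\le n$ let $t_j$ be the least $t$ with $w(t)\ge j$.
\begin{enumerate}
\item $t_0=1$, and $t_j\le W_c(j-1)+1$ for $j\ge1$.
\item Every long clique has at most $2n+1$ elements.
\item If all elements of an $i$-clique $Z$ extend a given $i$-witness at $t_j$, then $|Z|\le n-j$. In particular no vertex extends a witness at $t_n$.
\item If $Z$ is an $i$-clique, $x<\min Z$, and $\chi(x,z)=i$ for all $z\in Z$, then $|Z|\le2x+n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item We have $w(1)=0$. So for $j\ge1$ we have $t_j\ge2$, and the restriction of $\chi$ to $[1,t_j-1]$ has weight at most $j-1$.
\item If $X$ is long then $\min X\le\ex(X)+1$. Hence $|X|=\min X+\ex(X)\le2n+1$.
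\item Let $K$ be the witness. Then $K\cup Z$ is a long $i$-clique of excess $w_i(t_j)+|Z|$. As every $w_l$ is non-decreasing,
\[
 |Z|\le w_i(N)-w_i(t_j)\le w(N)-w(t_j)\le n-j.
\]
\item If the clique $\{x\}\cup Z$ is long, then $|Z|+1\le x+n$. Otherwise $|Z|+1\le2x-2$. Either inequality implies the claim.\qedhere
\end{enumerate}
\end{proof}

\section{Two colors}\label{sec:two}

In this section we determine the order of magnitude of $\log R_2(k)$. Put $\lambda=3^{1/3}$. This constant enters through the inequality $s\le\lambda^s$, which holds for all positive integers $s$, with equality for $s=3$.

\subsection{From weights to upper bounds}

\begin{proposition}\label{prop:tworec}
For every $n\ge1$,
\[
 W_2(n)\le64^n\max_{1\le s\le n}W_2(n-s)^s.
\]
\end{proposition}

\begin{proof}
Write $q_j=W_2(j)$ and $\mu=\max_{1\le s\le n}q_{n-s}^s$. By induction on $n$ we may assume that $\mu$ is finite. Let $\chi$ be a $2$-coloring of $[1,N]$ of weight at most $n$. If the weight is smaller than $n$ then $N\le q_{n-1}\le\mu$, so assume that it equals $n$. Let $t_0,\dots,t_n$ be as in Lemma \ref{lem:weight}. For $i\in\{1,2\}$ and $0\le j\le n$ choose an $i$-witness $K^i_j$ at $t_j$. Note that $K^i_0=\{1\}$.

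Let $t_n<y\le N$ and put $i=\chi(1,y)$. Then $y$ extends $K^i_0$, and by Lemma \ref{lem:weight}(3) it does not extend $K^i_n$. So for some $j\in[1,n]$ it extends $K^i_{j-1}$ but not $K^i_j$. Thus for some $x\in K^i_j$ the vertex $y$ belongs to
\[
 Y_{i,j,x}=\{z\in[t_n+1,N]: z\text{ extends }K^i_{j-1}\text{ and }\chi(x,z)=3-i\}.
\]
Put $s=n-j+1$. By Lemma \ref{lem:weight}(3), the $i$-cliques in $Y_{i,j,x}$ have at most $s$ elements. By Lemma \ref{lem:weight}(1) we have $x\le t_j\le q_{n-s}+1$. So by Lemma \ref{lem:weight}(4), the $(3-i)$-cliques in $Y_{i,j,x}$ have at most $2q_{n-s}+n$ elements. Theorem \ref{thm:ES} and Vandermonde's identity now give
\[
 |Y_{i,j,x}|\le\binom{2q_{n-s}+n+s}{s}
 =\sum_{l=0}^s\binom{2q_{n-s}}{l}\binom{n+s}{s-l}
 \le(2q_{n-s})^s\,2^{n+s}\le8^n\mu .
\]
By Lemma \ref{lem:weight}(2) there are at most $2n(2n+1)$ triples $(i,j,x)$. Also $t_n\le q_{n-1}+1\le8^n\mu$. Therefore
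\[
 N\le\bigl(2n(2n+1)+1\bigr)\,8^n\mu\le64^n\mu.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:twoupper}
For every $n\ge0$, $\log W_2(n)\le45\lambda^n$.
\end{corollary}

\begin{proof}
Let $p_n=\lambda^{-n}\log W_2(n)$, so that $p_0=0$. By Proposition \ref{prop:tworec} and $s\le\lambda^s$ we have $p_n\le6n\lambda^{-n}+\max_{j<n}p_j$. Hence
\[
 p_n\le6\sum_{j\ge1}j\lambda^{-j}=\frac{6\lambda}{(\lambda-1)^2}<45.\qedhere
\]
\end{proof}

\subsection{From Ramsey graphs to lower bounds}

By Lemma \ref{lem:block}(2), three more units of excess in one color allow us almost to cube the length of a coloring. We do this in the two colors alternately.

\begin{theorem}\label{thm:two}
There are constants $\gamma_0,\gamma_1,\gamma_2>0$ such that, as $k\to\infty$,
\[
 \log R_2(k)=(\gamma_{k\bmod3}+o(1))\,9^{k/3}.
\]
\end{theorem}

\begin{proof}
Fix $b\in\{0,1,2\}$. Put $M_j=L_2(3j+b)$, $u_j=\log M_j$ and $v_j=u_j/9^j$. By \eqref{eq:shift} it is enough to prove that $v_j$ tends to a finite positive limit. The sequence $v_j$ is bounded above by \eqref{eq:LW} and Corollary \ref{cor:twoupper}.

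Applying Lemma \ref{lem:block}(2) once to each color, we get $M_{j+1}\ge r(4,r(4,M_j))$. By Theorems \ref{thm:ES} and \ref{thm:MV}, for all sufficiently large $t$,
\[
 3\log t-5\log\log t\le\log r(4,t)\le3\log t.
\]
Since $M_j\ge3j+1$, we have $u_j\to\infty$. So for all sufficiently large $j$,
\[
 u_{j+1}\ge9u_j-15\log u_j-5\log(3u_j)\ge9u_j(1-\varepsilon_j),
 \qquad\text{where }\varepsilon_j=\frac{3\log u_j}{u_j}.
\]
Choose $j_0$ such that this inequality and $0<\varepsilon_j\le1/9$ hold for all $j\ge j_0$. Then $u_{j+1}\ge8u_j$ for $j\ge j_0$, so $\sum_{j\ge j_0}\varepsilon_j$ converges. Hence the products $\pi_j=\prod_{j_0\le l<j}(1-\varepsilon_l)$ decrease to a positive limit. From $v_{j+1}\ge(1-\varepsilon_j)v_j$ we see that $v_j/\pi_j$ is non-decreasing for $j\ge j_0$. It is also positive and bounded. Therefore it has a finite positive limit, and so does $v_j$.
\end{proof}

In particular $\log\log R_2(k)=\bigl(\tfrac23\log3\bigr)k+O(1)$, where $\tfrac23\log3=1.0566\ldots$

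\section{More colors and Ackermann's function}\label{sec:many}

With $c\ge3$ colors, each unit of weight corresponds to one application of the function for $c-1$ colors. We prove this first as an upper bound and then as a lower bound.

\subsection{From $c$ colors to $c-1$ colors}

Merging two colors is a standard device in Ramsey theory. We need a form in which the merged pair may vary from one part of the vertex set to another.

\begin{lemma}\label{lem:merge}
Let $c\ge3$, and let $\chi$ be a $c$-coloring of a finite set $V$ which is partitioned into classes. Suppose that each class $Y$ is assigned two distinct colors and a number $b_Y$, such that every subset of $Y$ whose pairs use only these two colors has at most $b_Y$ elements. Then $V$ has a $(c-1)$-coloring $\chi'$ such that
\begin{itemize}
\item every $\chi'$-clique of color $c-1$ has at most $\sum_Yb_Y$ elements;
\item every $\chi'$-clique of any other color is a $\chi$-clique.
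\end{itemize}
\end{lemma}

\begin{proof}
Give color $c-1$ to all pairs which meet two classes. Inside a class $Y$, replace both assigned colors by $c-1$, and rename the other $c-2$ colors bijectively as $1,\dots,c-2$. A $\chi'$-clique of color $c-1$ meets each class $Y$ in at most $b_Y$ elements. A $\chi'$-clique of another color lies in one class, and there its color comes from a single color of $\chi$.
\end{proof}

For $c\ge2$ and $n\ge0$ define
\[
 D_c(n)=c^2\bigl(6W_c(n)\bigr)^{n+2}.
\]
Note that $D_c(n)\ge D_c(0)=36c^2$ and $D_c(n)\ge n+3$.

\begin{proposition}\label{prop:manyrec}
For $c\ge3$ and $n\ge1$, $W_c(n)\le W_{c-1}(D_c(n-1))$.
\end{proposition}

\begin{proof}
Put $q=W_c(n-1)$ and $D=D_c(n-1)=c^2(6q)^{n+1}$. By induction on $c$ and then on $n$ we may assume that $q$ is finite. Recall that $n\le q$. Let $\chi$ be a $c$-coloring of $[1,N]$ of weight at most $n$. If the weight is smaller than $n$, then $N\le q\le D\le W_{c-1}(D)$. So assume that it equals $n$, and let $t=t_n$ be as in Lemma \ref{lem:weight}. Then $t\le q+1\le2q$. For each color $i$ choose an $i$-witness $K^i$ at $t$.

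Let $t<y\le N$ and put $i=\chi(1,y)$. Since $y$ does not extend $K^i$, we may choose $x\in K^i$ such that $j=\chi(x,y)$ differs from $i$. Partition $[t+1,N]$ according to the triple $(i,j,x)$. This gives at most $2c^2q$ classes.

Consider the class of $(i,j,x)$. By Lemma \ref{lem:weight}(4), applied to the vertices $1$ and $x$, its $i$-cliques have at most $n$ elements and its $j$-cliques have at most $2t+n-2\le3q$ elements. Hence a subset of it which uses only the colors $i$ and $j$ has fewer than $r(n+1,3q+1)\le(6q)^n$ elements. We assign to this class the colors $i,j$ and the number $(6q)^n$. We add $[1,t]$ as one more class, with any two colors and the number $2q$.

Let $\chi'$ be the $(c-1)$-coloring of $[1,N]$ given by Lemma \ref{lem:merge}. A long $\chi'$-clique in one of the first $c-2$ colors is a long $\chi$-clique, so its excess is at most $n$. In the last color we bound the excess of a clique by its size. Thus the weight of $\chi'$ is at most
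\[
 (c-2)n+2q+2c^2q(6q)^n\le3c^2q(6q)^n\le D.
\]
It follows that $N\le W_{c-1}(D)$.
\end{proof}

\begin{proposition}\label{prop:manyupper}
For all $n\ge0$:
\begin{enumerate}
\item $3D_c(n+1)\le D_{c-1}(D_c(n))$ if $c\ge3$;
\item $D_3(n)\le A_2(2n+4)$;
\item $3D_c(n)\le A_{c-1}(n+3)$ if $c\ge4$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Let $D=D_c(n)$ and $U=W_{c-1}(D)$. By Proposition \ref{prop:manyrec}, $W_c(n+1)\le U$. Since $3c^2\le36(c-1)^2$ and $D\ge n+3$,
\[
 3D_c(n+1)\le3c^2(6U)^{n+3}\le(c-1)^2(6U)^{n+5}\le(c-1)^2(6U)^{D+2}=D_{c-1}(D).
\]

\item Let $x\ge30$. Then $50(x+2)\le(4/3)^x\le(2/\lambda)^x$, so Corollary \ref{cor:twoupper} gives
\[
 \log D_2(x)\le2+(x+2)(3+45\lambda^x)\le50(x+2)\lambda^x\le2^x.
\]
As $D_3(n)\ge324$, item (1) yields $D_3(n+1)\le2^{2^{D_3(n)}}$. The claim follows by induction from $D_3(0)=324\le A_2(4)$.

\item We use induction on $c$. By (2) if $c=4$, and by the induction hypothesis if $c>4$, we have
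\[
 D_{c-1}(x)\le A_{c-2}(3x)\qquad\text{for }x\ge4.
\]
Now we use induction on $n$. For $n=0$ we need $108c^2\le A_{c-1}(3)$. This holds for $c=4$. When $c\ge4$ is increased by one, the left side at most doubles, while the right side at least doubles because $A_c(3)=A_{c-2}(A_{c-1}(3))\ge2^{A_{c-1}(3)}$. For the inductive step, (1) gives
\[
 3D_c(n+1)\le A_{c-2}(3D_c(n))\le A_{c-2}(A_{c-1}(n+3))=A_{c-1}(n+4).\qedhere
\]
\end{enumerate}
\end{proof}

Let $c,k\ge3$ and $n=c(k-2)$. Then $k\le n\le W_c(n)$, so \eqref{eq:shift} and \eqref{eq:LW} give
\begin{equation}\label{eq:RD}
 R_c(k)\le2W_c(c(k-2))<D_c(c(k-2)).
\end{equation}

\subsection{From $c-1$ colors to $c$ colors}

In Lemma \ref{lem:block}(1) the color which joins a new block to the earlier ones may be chosen afresh at every step. So all $c(k-2)$ units of excess can be spent. Define
\[
 \ell_c(n)=\min\{L(\va):\va\in\N^c,\ a_1+\dots+a_c=n\}.
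\]

\begin{proposition}\label{prop:manylower}
For $c\ge3$ and $n\ge2$, $\ell_c(n)\ge A_{c-1}(n+2)$.
\end{proposition}

\begin{proof}
We have $\ell_c(0)=1$ and $\ell_1(n)=n+1$. For $c\ge2$, Lemma \ref{lem:block}(1) and the monotonicity of $L_{c-1}$ give
\[
 \ell_c(n+1)\ge\ell_c(n)+L_{c-1}(\ell_c(n))\ge\ell_c(n)+\ell_{c-1}\bigl((c-1)\ell_c(n)\bigr).
\]
For $c=2$ this yields $\ell_2(n)\ge2^{n+1}-1$. For $c=3$ it then yields $\ell_3(1)\ge8$ and $\ell_3(n+1)\ge4^{\ell_3(n)}$. Hence $\ell_3(2)\ge4^8=A_2(4)$, and the claim for $c=3$ follows by induction on $n$.

Let $c\ge4$ and assume the claim for $c-1$. Then
\[
 \ell_c(1)\ge\ell_{c-1}(c-1)\ge A_{c-2}(4)=A_{c-1}(3)
 \qquad\text{and}\qquad
 \ell_c(n+1)\ge A_{c-2}(\ell_c(n)).
\]
By induction on $n$ we obtain $\ell_c(n)\ge A_{c-1}(n+2)$ for all $n\ge1$.
\end{proof}

We can now put the two directions together.

\begin{theorem}\label{thm:many}
For all $c\ge4$ and $k\ge3$,
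\[
 A_{c-1}\bigl(c(k-2)+2\bigr)<R_c(k)<A_{c-1}\bigl(c(k-2)+3\bigr).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:shift} we have $R_c(k)>\ell_c(c(k-2))$, so the lower bound follows from Proposition \ref{prop:manylower}. The upper bound follows from \eqref{eq:RD} and Proposition \ref{prop:manyupper}(3).
\end{proof}

For instance $2\uparrow\uparrow\uparrow6<R_4(3)<2\uparrow\uparrow\uparrow7$. With three colors each unit of weight adds two levels to the tower, because $R_2$ is doubly exponential.

\begin{theorem}\label{thm:three}
For all $k\ge3$, $R_3(k)<A_2(6k-8)$. Moreover there is an integer $h\ge9$ such that, for all sufficiently large $k$,
\[
 A_2(6k-h)\le R_3(k)<A_2(6k-h+1).
\]
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:RD} and Proposition \ref{prop:manyupper}(2). Let $h_k$ be the integer with $A_2(6k-h_k)\le R_3(k)<A_2(6k-h_k+1)$. Then $h_k\ge9$, so it suffices to show that $h_{k+1}\le h_k$ for all sufficiently large $k$.

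Put $M=L_3(k-2)$. Applying Lemma \ref{lem:block}(1) once to each color, we get
\[
 R_3(k+1)>L_3(k-1)\ge L_2(L_2(L_2(M))).
\]
By Theorem \ref{thm:two} and \eqref{eq:shift}, $\log\log L_2(x)\ge1.05\,x$ for all sufficiently large $x$. By Proposition \ref{prop:manylower}, $M\ge20k$ for large $k$, and then $1.05\,M\ge M+k=R_3(k)$. Therefore, for large $k$,
\[
 R_3(k+1)\ge A_1^{(6)}(R_3(k))\ge A_2(6(k+1)-h_k).
\]
This means that $h_{k+1}\le h_k$.
\end{proof}

\section{Mixed version}\label{sec:mixed}

We close with the numbers $R_c(k;m_1,\dots,m_p)$ for $c\ge2$. Up to a bounded shift of $k$ they are iterates of $R_c$, and the number of iterations is given by a classical Ramsey number. We first record how fast $R_c$ increases.

\begin{lemma}\label{lem:square}
Let $c\ge2$. Then $R_c$ is increasing, and $R_c(x+3)\ge R_c(x)^2$ for all sufficiently large $x$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:shift}. For $c=2$ the second follows from Theorem \ref{thm:two}. Let $c\ge3$ and $M=L_c(x-2)$. Since $M\ge x-1$, we have $R_c(x)\le3M$. By Lemma \ref{lem:block}(1), $R_c(x+1)>L_{c-1}(M)\ge L_2(M)\ge2^M$. This exceeds $9M^2$ for large $x$.
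\end{proof}

\begin{theorem}\label{thm:mixed}
Fix $c\ge2$, $p\ge1$ and $m_1,\dots,m_p\ge2$, and let $\rho=r(m_1,\dots,m_p)-1$. For all sufficiently large $k$,
\[
 R_c^{(\rho)}(k)\le R_c(k;m_1,\dots,m_p)\le R_c^{(\rho)}(k+3\rho).
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Put $k_j=R_c^{(j)}(k)$. For $0\le j<\rho$ color the block $[k_j,k_{j+1}-1]$ in the first $c$ colors with no large clique. By the choice of $\rho$, the pairs of blocks can be colored in the last $p$ colors with no $(c+l)$-clique of size $m_l$ for any $l$. Give each pair of integers from different blocks the color of its pair of blocks. The result is a bad coloring of $[k,k_\rho-1]$.

\emph{Upper bound.} Put $N_j=R_c(k;j)$, and call the additional color red. If we recolor the last $p$ colors of a bad coloring red, then red cliques have at most $\rho$ elements. Hence $R_c(k;m_1,\dots,m_p)\le N_{\rho+1}$. Let $E_1=k$ and $E_j=cjN_j^{\,j}$ for $j\ge2$. We claim that
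\begin{equation}\label{eq:mixed}
 N_{j+1}\le R_c(E_j)\qquad\text{for }j\ge1.
\end{equation}
For $j=1$ this is an equality. Let $j\ge2$, and let $\chi$ be a coloring of $[k,N]$ with no red clique of size $j+1$ and no large clique in the first $c$ colors. We must show that $N<R_c(E_j)$, so we may assume $N\ge E_j$. Choose a red clique $K\subseteq[k,N_j]$ of size $j$. Each $y\in[E_j,N]$ is joined to some $x\in K$ in some color $i\le c$. Partition $[E_j,N]$ into at most $cj$ classes according to such a pair $(x,i)$.

In the class of $(x,i)$ every $i$-clique has fewer than $x\le N_j$ elements. So a subset of this class which uses only red and $i$ has fewer than $r(j+1,N_j)\le N_j^{\,j}$ elements. By Lemma \ref{lem:merge} there is a $c$-coloring of $[E_j,N]$ in which every clique either has fewer than $E_j$ elements or is a $\chi$-clique. Since red $\chi$-cliques have at most $j<E_j$ elements, none of these cliques is large. This proves \eqref{eq:mixed}.

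By Lemma \ref{lem:square}, for all sufficiently large $x$,
\[
 R_c(x+3\rho)\ge R_c(x)^{2^\rho}\ge R_c(x)^{\rho+1}\ge c\rho\,R_c(x)^\rho+3\rho.
\]
Take $k$ so large that this holds for all $x\ge k$. For $1\le j<\rho$ we have $E_j\ge k$, so \eqref{eq:mixed} gives $E_{j+1}+3\rho\le R_c(E_j+3\rho)$. By induction $E_\rho\le R_c^{(\rho-1)}(k+3\rho)$. One more application of \eqref{eq:mixed} completes the proof.
\end{proof}

\section{Open Questions}

In Sections \ref{sec:two} and \ref{sec:many} the constants $\gamma_0,\gamma_1,\gamma_2$ and the integer $h$ were obtained by monotonicity arguments, which do not reveal their values. Since $h$ is insensitive to rather large errors, it may be possible to find it from explicit estimates for small weights.

\begin{question}
What is the integer $h$ in Theorem \ref{thm:three}?
\end{question}

Sections \ref{sec:off} and \ref{sec:mixed} leave out one family of off-diagonal numbers, namely $R_1(k;m_1,\dots,m_p)$ with $p\ge2$. Merging the last two colors gives $R_1(k;3,3)\le R(k;6)=k^{6+o(1)}$. On the other hand we may take two consecutive Ramsey colorings in the first two colors, both without triangles in the second, and join them in the third. This gives $R_1(k;3,3)\ge k^{4-o(1)}$.

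\begin{question}
What is the exponent of $k$ in $R_1(k;m_1,\dots,m_p)$ for $p\ge2$? In particular, is $R_1(k;3,3)=k^{4+o(1)}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
\newblock A note on Ramsey numbers.
\newblock {\em J. Combin. Theory Ser. A}, 29:354--360, 1980.

\bibitem{CGL}
L.~Carlucci, N.~Galesi and M.~Lauria.
\newblock Paris--Harrington tautologies.
\newblock {\em Electronic Colloquium on Computational Complexity}, Report TR10-153, 2010.

\bibitem{Chen}
K.~Chen.
\newblock A note on the logarithmic exponent of Ramsey number $r(4,t)$.
\newblock arXiv:2610.15293, 2026.

\bibitem{EM}
P.~Erd\H{o}s and G.~Mills.
\newblock Some bounds for the Ramsey--Paris--Harrington numbers.
\newblock {\em J. Combin. Theory Ser. A}, 30:53--70, 1981.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
\newblock A combinatorial problem in geometry.
\newblock {\em Compositio Math.}, 2:463--470, 1935.

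\bibitem{KS}
J.~Ketonen and R.~Solovay.
\newblock Rapidly growing Ramsey functions.
\newblock {\em Ann. of Math. (2)}, 113:267--314, 1981.

\bibitem{Kim}
J.~H. Kim.
\newblock The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$.
\newblock {\em Random Structures Algorithms}, 7:173--207, 1995.

\bibitem{KojmanShelah}
M.~Kojman and S.~Shelah.
\newblock Regressive Ramsey numbers are Ackermannian.
\newblock {\em J. Combin. Theory Ser. A}, 86:177--181, 1999.

\bibitem{LP}
Q.~Le~Hou\'erou and L.~Patey.
\newblock Partition theorems for Ketonen--Solovay largeness: Hardy-like version.
\newblock arXiv:2602.08778, 2026.

\bibitem{LZ}
Q.~Lin and Q.~Zhang.
\newblock The logarithmic exponent of the Ramsey number $r(4,t)$.
\newblock arXiv:2610.17891, 2026.

\bibitem{MV}
S.~Mattheus and J.~Verstraete.
\newblock The asymptotics of $r(4,t)$.
\newblock {\em Ann. of Math. (2)}, 199:919--941, 2024.

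\bibitem{Mills}
G.~Mills.
\newblock Ramsey--Paris--Harrington numbers for graphs.
\newblock {\em J. Combin. Theory Ser. A}, 38:30--37, 1985.

\bibitem{PH}
J.~Paris and L.~Harrington.
\newblock A mathematical incompleteness in Peano Arithmetic.
\newblock In J.~Barwise, editor, {\em Handbook of Mathematical Logic}, pages 1133--1142. North-Holland, 1977.

\end{thebibliography}

\end{document}
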